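\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newcommand{\p}{\partial}
\newcommand{\ve}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\grad}{grad}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{de}[theorem]{Definition}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Rational reductions of the 2D Toda hierarchy and\\ topological deformations of Principal Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
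\maketitle

\begin{abstract}
We consider the generalized Frobenius manifolds, and the Frobenius manifolds of dual type, formed by rational functions with zeros and poles of prescribed orders. We prove that the topological deformations of their Principal Hierarchies are extensions of rational reductions of the 2D Toda hierarchy, and we give Lax equations for all flows, including the logarithmic ones. The theorem of Liu, Wang and Zhang on the Ablowitz-Ladik hierarchy is a special case. As an application we prove in all genera the conjecture of Brini, Carlet, Romano and Rossi on toric trees and local orbifold lines.
\end{abstract}

\section{Introduction}

The Ablowitz-Ladik (AL) hierarchy \cite{AL} consists of Lax equations for the operator
\[L=(1-Q\Lambda^{-1})^{-1}(\Lambda-P),\qquad \Lambda=e^{\ve\p_x}.\]
It is the simplest of the rational reductions of the 2D Toda hierarchy (RR2T), introduced by Brini, Carlet, Romano and Rossi \cite{BCRR}. The reduction of bidegree $(d_+,d_-)$ with parameter $m$ is built from
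\[
A=\Lambda^m(\Lambda^{d_+}+U_1\Lambda^{d_+-1}+\dots+U_{d_+}),\qquad B=1+W_1\Lambda^{-1}+\dots+W_{d_-}\Lambda^{-d_-}
\]
and $L=B^{-1}A$, $\tilde L=AB^{-1}$. With $n_\infty=d_++m$ and $n_0=d_-+m$, its flows are
\begin{align}
\ve\frac{\p C}{\p t_k}&=(\tilde L^{k/n_\infty})_+\,C-C\,(L^{k/n_\infty})_+,\label{pos}\\
\ve\frac{\p C}{\p \bar t_k}&=(\tilde L^{-k/n_0})_-\,C-C\,(L^{-k/n_0})_-,\qquad C=A,B,\quad k\ge1.\label{neg}
\end{align}
The operators are expanded in $\Lambda^{-1}$ in \eqref{pos} and in $\Lambda$ in \eqref{neg}. The subscripts $+$ and $-$ select the nonnegative and the negative powers of $\Lambda$. The AL hierarchy has $d_+=d_-=1$ and $m=0$.

Liu, Wang and Zhang \cite{LWZ} related the AL hierarchy to the generalized Frobenius manifold $M_{\rm AL}$ with potential $\frac12(v^1)^2v^2+v^1e^{v^2}+\frac12(v^1)^2\log v^1$. They proved that for a tau function $\tau$ of the topological deformation \cite{LQZ1} of its Principal Hierarchy, the formulae
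\begin{equation}\label{PQ}
Q-P=\ve(\Lambda-1)\frac{\p\log\tau}{\p t^{2,0}},\qquad \log Q-\log P=(1-\Lambda^{-1})(\Lambda-1)\log\tau
\end{equation}
define a solution of the AL hierarchy. The remaining, logarithmic, flows were constructed there by an existence argument, and their representation by $\log L$ was left as a problem. A similar theorem for the $q$-deformed KdV hierarchy is proved in \cite{LQWZ}. In higher rank the comparison has been made in the dispersionless limit. Qu and Zhao \cite{QZ} found a bihamiltonian structure of the RR2T of bidegree $(n,1)$, and a generalized Frobenius manifold whose Principal Hierarchy contains its dispersionless flows. Ma \cite{Ma} gave dispersionless Lax representations for generalized Frobenius structures on Hurwitz spaces.

A second line of work starts from Brini's conjecture \cite{Br} that the AL hierarchy governs the Gromov-Witten invariants of the resolved conifold with the anti-diagonal action. In \cite{BCRR} it was extended to the RR2T and to local orbifold lines and their resolutions, the toric trees. The extended conjecture was verified there in genus at most one, as a Miura equivalence of hierarchies. Takasaki \cite{Ta} showed that certain melting crystal models solve the RR2T with $d_+=d_-$. Recently Xiong, Yu and Zhou \cite{XYZ} used the topological recursion to identify the descendant potential of the anti-diagonal conifold with that of $\mathbb P^1$. Together with \cite{LQZ2}, this links that target to the AL hierarchy in all genera.

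We treat both problems for arbitrary bidegree. Fix nonzero integers $n_1,\dots,n_N$ and $n_0\in\C$, put $n_\infty=n_0+\dots+n_N$, and assume $n_0n_\infty\neq0$. Let $M$ be the set of functions
\begin{equation}\label{lambda}
\la(p)=p^{n_0}\prod_{j=1}^N(p-a_j)^{n_j}
\end{equation}
such that $a_0=0,a_1,\dots,a_N$ are distinct and the zeros $p_1,\dots,p_N$ of $\dd\log\la$ are simple. We use the differential $\dd p/p$ and one of two superpotentials $X$.
\begin{description}
\item[Case I.] $X=\la$, where $n_0=1$, $n_j\le1$ for all $j$, and $n_\infty\ge1$. Then $M$ is a generalized Frobenius manifold with non-flat unity. Every genus zero Hurwitz space occurs, locally, in this way.
\item[Case II.] $X=\log\la$, with no further restriction. Then $M$ is a Frobenius manifold of dual type, with flat unity and without an Euler vector field. Its topological deformation is fixed by the $R$-matrix \eqref{R}.
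\end{description}

In the canonical coordinates $u^i=X(p_i)$, the flows
\[\p_ju^i=\frac{p_i}{p_i-a_j}\,u^i_x,\qquad j=0,\dots,N,\]
commute with the Principal Hierarchy, and $\p_0=\p_x$. We adjoin them to it and put $T_j=e^{\ve\p_j}$. For a tau function $\tau$ of the topological deformation we define
\begin{equation}\label{alpha}
\log\al_j=(\Lambda-1)(T_j-1)\log\tau,\qquad j=1,\dots,N.
\end{equation}
List the indices $j\geq1$ with $n_j>0$, each one $n_j$ times, as $j_1,\dots,j_{d_+}$, and set
\[K_+=(\Lambda-T_{j_1}\cdots T_{j_{d_+-1}}\al_{j_{d_+}})\cdots(\Lambda-T_{j_1}\al_{j_2})(\Lambda-\al_{j_1}).\]
Define $d_-$ and $K_-$ likewise from the indices $j\ge1$ with $n_j<0$, each listed $|n_j|$ times. Finally put
\begin{equation}\label{AB}
A=\Lambda^mK_+,\quad B=\Lambda^{-d_-}K_-,\quad m=n_0-d_-,\qquad L=B^{-1}A,\quad\tilde L=AB^{-1}.
\end{equation}

A closed curve $\gamma$ in the $p$-plane and a function $f(\la)$ that is single-valued along it form a \emph{cycle} (Definition \ref{cycle}). A cycle defines a flow $\p_{\gamma,f}$. We identify operators with their symbols, in which $\Lambda$ is replaced by $p$ (Sect.\,\ref{s4}), and write
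\begin{equation}\label{cauchy}
\sigma_\gamma(p)=\frac1{2\pi\ii}\oint_\gamma\frac{\sigma(q)\,\dd q}{q-p},\qquad p\notin\gamma.
\end{equation}

\begin{main}
In Case I or Case II, let $\tau$ be a tau function of the topological deformation of the Principal Hierarchy of $M$, and define $A,B$ by \eqref{alpha} and \eqref{AB}.
\begin{enumerate}[(1)]
\item The functions $\al_1,\dots,\al_N$ are obtained from the normal coordinates of the hierarchy by a Miura-type transformation.
\item For every cycle $(\gamma,f)$ we have
\begin{gather}
\ve\,\p_{\gamma,f}C=f(\tilde L)_\gamma\,C-C\,f(L)_\gamma\quad(C=A,B),\qquad \ve\,\p_{\gamma,f}L=[f(L)_\gamma,L],\label{lax}\\
\ve(\Lambda-1)\p_{\gamma,f}\log\tau=\frac1{2\pi\ii}\oint_\gamma f(L)\frac{\dd p}p.\label{dens}
\end{gather}
\item The RR2T flows \eqref{pos}, \eqref{neg} are of the form \eqref{lax}, and in Case I they belong to the deformed Principal Hierarchy. Every flow of the deformed Principal Hierarchy is a finite linear combination of the flows \eqref{lax}.
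\end{enumerate}
\end{main}

Case I with $(n_0,n_1,n_2)=(1,1,-1)$ gives the Main Theorem of \cite{LWZ}, together with Lax equations for the logarithmic flows. The exponents $(1,1,\dots,1,-1)$ give the RR2T of bidegree $(n,1)$ studied in \cite{QZ}, and $(1,\dots,1)$ give the $q$-deformed Gelfand-Dickey hierarchies. Case II with $N=1$ concerns cubic Hodge integrals, whose integrability is known from \cite{LYZZ}. Case II with $n_1,\dots,n_N=\pm1$ yields the conjecture of \cite{BCRR}, in the sense in which it was verified there in genus one.

\begin{theorem}\label{GW}
Let $Y$ be a semi-projective toric Calabi-Yau threefold or 3-orbifold whose polygon is a lattice trapezoid of height one, with horizontal sides of lengths $d_+$ and $d_-$. Let $\C^*$ act on $Y$ preserving the volume form and with compact fixed locus. Then the equivariant total descendant potential of $Y$ is, up to the exponential of a quadratic polynomial, a tau function of the hierarchy of Case II with $n_1,\dots,n_N=\pm1$. Hence the Dubrovin-Zhang hierarchy of $Y$ is Miura equivalent to an extension of the RR2T of bidegree $(d_+,d_-)$, with $m$ determined by the weights.
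\end{theorem}

The proof uses no bihamiltonian structure. Its main external input is the theorem of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS} that the topological recursion on $\mathbb P^1$ is KP integrable. The idea that the function $X$ should then cut out a reduction is in the spirit of Guo, Ji and Zhang \cite{GJZ}, and reading the Fay identity as a discrete linear problem goes back to Miwa \cite{Mi}. We apply that identity at the zeros and poles of $\la$ to factorize $L$, and integrate it along $\gamma$ to obtain the flows.

Sect.\,\ref{s2} describes the Principal Hierarchy of $M$, and Sect.\,\ref{s3} its topological deformation. The Main Theorem is proved in Sect.\,\ref{s4} and specialized to the AL hierarchy in Sect.\,\ref{s5}. Sect.\,\ref{s6} contains the proof of Theorem \ref{GW}, and Sect.\,\ref{s7} some closing remarks.

\section{The Principal Hierarchy of $M$}\label{s2}

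This section expresses the flows of the Principal Hierarchy by contour integrals. The variational formulae are classical \cite{Du,Ro}; we derive them because $n_0$ may be complex. We always work locally on $M$.

The form $\dd\log\la=\sum_{j=0}^Nn_j\,\dd p/(p-a_j)$ has $N$ zeros counted with multiplicity, and in both cases these are all the zeros of $\dd X$. A variation $\delta a\ne0$ changes $\log\la$ by $-\sum_{j\ge1} n_j\delta a_j/(p-a_j)$, which has at most $N-1$ zeros in $\C$. Hence $u^1,\dots,u^N$ are local coordinates. The same count shows that $M$ is dense in $\C^N$. Indeed, if multiple critical points persisted on an open set, some $\delta a\neq 0$ would fix all critical values, and $\delta\log\la$ would have $N$ zeros counted with multiplicity.

Put
\[c_i=X''(p_i)^{-1/2},\qquad \chi^i(p)=\frac{c_i}{p_i-p},\qquad \beta_{ik}=\frac{c_ic_k}{(p_i-p_k)^2}\quad(i\ne k).\]
Let $\zeta_i$ be the local coordinate with $X=u^i+\zeta_i^2/2$ and $p=p_i+c_i\zeta_i+\cdots$. At fixed $p$ we have
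\[\frac{\p\log\la}{\p u^i}=\frac{c_i^2\,p}{p_i(p-p_i)}\frac{\p\log\la}{\p p},\]
since both sides are linear combinations of $1/(p-a_j)$, $j\ge1$, with the same values at $p_1,\dots,p_N$. From now on, derivatives in $u$ are taken at fixed $X$. Then $\p p/\p u^i=-c_i^2p/(p_i(p-p_i))$, and a comparison of residues shows that each $a_j$ obeys this equation too. It follows that
\begin{equation}\label{rauch}
\frac{\p}{\p u^i}\log(p-q)=\chi^i(p)\chi^i(q).
\end{equation}
Write $e=\sum_i\p/\p u^i$. We claim that
\begin{equation}\label{lin}
\frac{\p\chi^i}{\p u^k}=\beta_{ik}\chi^k\quad(k\ne i),\qquad e(\chi^i)=-\frac{\dd\chi^i}{\dd X}.
\end{equation}
The first equation is the $\zeta_i$-derivative at $q=p_i$ of \eqref{rauch} for $u^k$. The second holds because the translation $X\mapsto X+\mathrm{const}$ preserves the family \eqref{lambda} up to an affine change of $p$, and such a change preserves $\chi^i$. Both equations hold also at $p=a_j$. In the same way we get the Darboux-Egoroff equations $\p\beta_{ij}/\p u^k=\beta_{ik}\beta_{kj}$, for distinct $i,j,k$, and $e(\beta_{ij})=0$.

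Therefore the metric
\[\eta=\sum_ih_i^2(\dd u^i)^2,\qquad h_i=\chi^i(0)=c_i/p_i,\]
is flat. The structure on $M$ consists of $\eta$ and the product with idempotents $\p/\p u^i$ and unity $e$. In Case I it has the Euler vector field $\sum u^i\p/\p u^i$ and charge $1$.

We write vector fields in the orthonormal frame $e_i=h_i^{-1}\p/\p u^i$. A field $\xi=\sum\xi^ie_i$ is a \emph{Legendre field} if $\p\xi^i/\p u^k=\beta_{ik}\xi^k$ for $k\ne i$. In that case $\nabla_e\xi=\sum e(\xi^i)e_i$ is a Legendre field, $\nabla_W\xi=W\cdot\nabla_e\xi$ for every vector field $W$, and the flows
\[\p_\xi u^i=\frac{\xi^i}{h_i}u^i_x\]
commute with each other \cite{LQZ2}. The Principal Hierarchy consists of the flows of Legendre fields $\xi_{\mu,k}$, $1\le\mu\le N$, $k\ge0$, where the $\xi_{\mu,0}$ are a basis of flat fields and $\nabla_e\xi_{\mu,k+1}=\xi_{\mu,k}$. In Case I it also contains a chain $\xi_{0,k}$, $k\in\mathbb Z$, with the same recursion and $\xi_{0,0}=e$ \cite{LQZ1}.

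Let $V$ be the space with basis $\chi^i_k=(-\dd/\dd X)^k\chi^i$, $k\ge0$. Its elements are rational functions that vanish at $\infty$, have poles only at the $p_i$, and have principal parts odd in $\zeta_i$. For $q\notin\{p_1,\dots,p_N\}$ let $[q]\in V^*$ be the evaluation at $q$.

\begin{lem}\label{abel}
We have $\sum_{j=0}^Nn_j[a_j]=0$ in $V^*$.
\end{lem}
\begin{proof}
Let $\chi\in V$. Near $p_i$ the function $\log\la$ is even in $\zeta_i$, and the principal part of $\chi$ is odd. So $\chi\,\dd\log\la$ has no residue at $p_i$. It has none at $\infty$, and its residue at $a_j$ is $n_j\chi(a_j)$.
\end{proof}

\begin{de}\label{cycle}
A cycle $(\gamma,f)$ consists of the following data. The curve $\gamma\subset\C$ is closed and immersed, has finitely many multiple points, and avoids all $a_j$ and $p_i$. A branch of $\log\la$ is chosen at its initial point. The function $f$ has the form $f(\la)=F(\log\la)$, where $F$ is entire and invariant under translation by $\oint_\gamma\dd\log\la$. We define $[\gamma,f]\in V^*$ and a function $\theta_{\gamma,f}$ on $M$ by
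\[[\gamma,f](\chi)=\frac1{2\pi\ii}\oint_\gamma f(\la)\,\dd\chi,\qquad\theta_{\gamma,f}=\frac1{2\pi\ii}\oint_\gamma f(\la)\frac{\dd p}p.\]
\end{de}

Let $\ell$ be $[a_j]$ or $[\gamma,f]$. By \eqref{lin}, the field $\xi=\sum\ell(\chi^i)e_i$ is a Legendre field, and
\begin{equation}\label{chain}
(\nabla_e^k\xi)^i=\ell(\chi^i_k).
\end{equation}
We denote it by $\phi_j$ or $\xi_{\gamma,f}$, and its flow by $\p_j$ or $\p_{\gamma,f}$. Thus $\phi_0=e$. Formula \eqref{rauch} with $q=0$ and integration by parts give
\[\phi_j=\grad\log a_j\quad(j\ge1),\qquad \xi_{\gamma,f}=\grad\theta_{\gamma,f},\qquad\nabla_e\xi_{\gamma,f}=\xi_{\gamma,\dd f/\dd X}.\]
If $X$ is infinite at $a_j$, then $\dd/\dd X$ vanishes there, so $\phi_j$ is flat. In Case II this applies to every $j$, and the residue theorem for $\dd p/((p-a_j)(p-a_k)X')$ gives
\begin{equation}\label{gram}
\eta(\phi_j,\phi_k)=\frac1{n_\infty}-\frac{\delta_{jk}}{n_j},\qquad0\le j,k\le N.
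\end{equation}
The minor with $j,k\ge1$ is a nonzero multiple of $n_0/n_\infty$. So $\phi_1,\dots,\phi_N$ are a basis of flat fields in Case II.

\begin{pro}\label{span}
Every field of the Principal Hierarchy is a finite linear combination of fields $\xi_{\gamma,f}$.
\end{pro}
\begin{proof}
Let $\mathcal C$ be the span of the fields of the following cycles: those with $\oint_\gamma\dd\log\la=0$, and, in Case I, small circles around a pole of $\la$ of order $n$ with $f=\la^{l/n}$, $l\ge1$. In both families $f$ has a primitive with respect to $X$ of the same kind. So every element of $\mathcal C$ has a $\nabla_e$-preimage in $\mathcal C$. Two such preimages differ by a flat field, and the first family is closed under $\nabla_e$. It is therefore enough to obtain $e$ from the first family and to show that $\mathcal C$ contains the flat fields.

Let $\gamma$ be the commutator of a loop around $a_j$ and a loop around $\infty$. For small $z$ and $\chi\in V$, the integral $\oint_\gamma\la^z\dd\chi$ equals
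\[\pm(1-e^{2\pi\ii n_jz})(1-e^{-2\pi\ii n_\infty z})\int_\infty^{a_j}\la^z\dd\chi\]
for a suitable branch of $\la^z$. The coefficient of $z^2$ shows that $[\gamma,(\log\la)^2]$ is a nonzero multiple of $[a_j]$. Hence all $\phi_j$, including $e$, come from the first family. This settles Case II.

In Case I, consider the fields $\phi_j$ with $n_j<0$ and the fields of the small circles with $1\le l\le n$. They are flat, because $\la^{l/n-1}$ is holomorphic at the pole. Their components are $c_i\rho(p_i)$, where $\rho\,\dd p$ is $\dd p/(p-a_j)$ or, up to sign, the differential of the principal part of $\la^{l/n}$. These differentials span the $(N+1)$-dimensional space of differentials whose poles are bounded by those of $\dd\la$. Only the multiples of $\dd\la$ in that space vanish at all $p_i$. So our fields span the $N$-dimensional space of flat fields.
\end{proof}

\section{The topological deformation of the Principal Hierarchy}\label{s3}

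Here we recall the topological deformation and reduce the Main Theorem to identities for a single generating series. Let $\J$ be the ring of polynomials in $(u^i_x)^{\pm1},u^i_{xx},\dots$ with coefficients holomorphic on a small connected open subset of $M$. The flows $\p_\xi$ are derivations of $\J$.

We need a Frobenius manifold $\hat M$ with flat unity. In Case II let $\hat M=M$ and $\hat x=x$. In Case I, the cycle formed by a large circle and $f=\la^{1/n_\infty}$ defines the flat, invertible and homogeneous field $\sum c_ie_i$. Let $\hat M$ be the Legendre transform of $M$ along this field. Its metric is $\sum c_i^2(\dd u^i)^2$, so it is the Hurwitz Frobenius manifold with primary differential $\dd p$ \cite{Du}. Its spatial variable $\hat x$ is the time of that field, so $u^i_{\hat x}=p_iu^i_x$. We identify Legendre fields of $M$ and $\hat M$ that have the same components in the orthonormal frames. Then $M$ and $\hat M$ have the same ring $\J$ and the same flows.

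Define a matrix $R(z)=1+O(z)$ by
\begin{equation}\label{R}
R^i_j(z)=\sum_{k\ge0}(2k-1)!!\,(-z)^k\,[\zeta_j^{2k}]\bigl(-\zeta_j\chi^i\bigr),
\end{equation}
where $[\zeta_j^{2k}]$ extracts a Taylor coefficient at $p_j$. This is the normalized stationary phase expansion of $\int e^{(X-u^j)/z}\chi^i\,\dd X$ at $p_j$. By \eqref{lin}, the columns of $R(z)\,\mathrm{diag}(e^{u^j/z})$ solve the equations $z\nabla_W\xi=W\cdot\xi$. Moreover $R(z)R(-z)^{\rm T}=1$ \cite{Ey}, and in Case I the matrix $R$ is homogeneous.

At a point $a^0\in\hat M$, Givental's formula \cite{Gi} with this matrix defines a cohomological field theory. Denote its correlators in the orthonormal frame by $\langle\tau_{i_1,k_1}\cdots\tau_{i_n,k_n}\rangle_g$, and its potential by $\mathcal F=\sum_g\ve^{2g-2}\mathcal F_g(t)$, $t=(t^{i,k})$. Let $\Xi_{i,k}$ be the Legendre field with $\nabla_e^l\Xi_{i,k}=\delta_{kl}e_i$ at $a^0$ for all $l\geq0$. For Legendre fields $\xi,\xi'$ let $\Omega^{[0]}_{\xi,\xi'}$ be a primitive of the closed form $\sum_i\xi^i\xi'^i\dd u^i$. We use the following known results.

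\begin{enumerate}[(F1)]
\item \cite{DZ,Gi,BPS} Let $u(t)$ be the topological solution of the flows of the fields $\Xi_{i,k}$, with times $t^{i,k}$. It starts at $a^0$ with $u^i_{\hat x}=1$. The second derivatives of $\mathcal F_0$ are the corresponding functions $\Omega^{[0]}(u(t))-\Omega^{[0]}(a^0)$. For $g\ge1$ we have $\mathcal F_g=F_g(u,u_x,\dots)+\mathrm{const}$, where $F_g$ does not depend on $a^0$ and has its first derivatives in $\J$.
\item In Case I, the functions $F_g$ solve the loop equation of $\hat M$ \cite{DZ}. They also solve that of $M$, since the topological deformations of two manifolds related by a Legendre transformation differ only by the change of spatial variable \cite[Theorem 4.6]{LQZ2}.
\item \cite{BPS} For fields $\xi,\xi'$ of the Principal Hierarchy of $\hat M$, the series $\Omega_{\xi,\xi'}$ in \eqref{Omega} below is a differential polynomial in the normal coordinates $\hat w$ of $\hat M$. This means that its coefficient of $\ve^k$ is a polynomial of differential degree $k$ in their $\hat x$-derivatives.
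\end{enumerate}

By (F2), in Case I a tau function of the topological deformation has the form
\[\log\tau=\ve^{-2}\log\tau^{[0]}+\sum_{g\ge1}\ve^{2g-2}F_g(u,u_x,\dots).\]
Here $u$ is any solution of the dispersionless flows with $u^i_x\ne0$, and $\p_\xi\p_{\xi'}\log\tau^{[0]}=\Omega^{[0]}_{\xi,\xi'}(u)$. In Case II we take this as the definition. Thus
\begin{equation}\label{Omega}
\ve^2\p_\xi\p_{\xi'}\log\tau=\Omega_{\xi,\xi'}:=\Omega^{[0]}_{\xi,\xi'}+\sum_{g\ge1}\ve^{2g}\p_\xi\p_{\xi'}F_g\in\J[[\ve]].
\end{equation}
The normal coordinates of $M$ are the $\Omega_{e,\xi}$ for a basis of flat fields $\xi$.

Each adjoined flow has its own time variable. The only integration constants that matter below are fixed by $\Omega^{[0]}_{e,\phi_j}=\log a_j$ and $\Omega^{[0]}_{e,\xi_{\gamma,f}}=\theta_{\gamma,f}$. Formula \eqref{alpha} and the left-hand side of \eqref{dens} then read
\begin{equation}\label{local}
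\log\al_j=\frac{\Lambda-1}{\ve\p_x}\,\frac{T_j-1}{\ve\p_j}\,\Omega_{e,\phi_j},\qquad \ve(\Lambda-1)\p_{\gamma,f}\log\tau=\frac{\Lambda-1}{\ve\p_x}\,\Omega_{e,\xi_{\gamma,f}}.
\end{equation}
So the Main Theorem is a statement about $\J[[\ve]]$, and does not depend on the solution $u$.

Fix $a^0$, and let $V$ be the space of Sect.\,\ref{s2} at this point. Give $s\in V^*$ the coordinates $s^{i,k}=s(\chi^i_k)$ and put $\mathcal S=\C[s^{i,k}][[\ve]]$. For $\ell\in V^*$ let $D_\ell$ be the derivative along $\ell$. It is locally nilpotent on polynomials, so power series in $D_\ell$ act on $\mathcal S$. Correlators with $\sum k_r>3g-3+n$ vanish, and hence
\[\log Z(s):=\mathcal F(\ve s)-\mathcal F(0)\]
belongs to $\ve\mathcal S$. Let $\ev:\J[[\ve]]\to\mathcal S$ be the substitution of $u(t)$ with $t=\ve s$. For a Legendre field $\xi$, define $\ell_\xi\in V^*$ by $\ell_\xi^{i,k}=(\nabla_e^k\xi)^i(a^0)$. By \eqref{chain} this is $[a_j]$ for $\phi_j$, and $[\gamma,f]$ for $\xi_{\gamma,f}$.

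\begin{lem}\label{eval}
The map $\ev$ is injective, and
\[\ev(\ve\p_\xi G)=D_{\ell_\xi}\ev G\quad(G\in\J[[\ve]]),\qquad\ev\Omega_{\xi,\xi'}=\Omega^{[0]}_{\xi,\xi'}(a^0)+D_{\ell_\xi}D_{\ell_{\xi'}}\log Z.\]
\end{lem}
\begin{proof}
Take flat coordinates $v^i$ of $\hat M$ centred at $a^0$ and dual to the orthonormal frame there. On the topological solution, $\p_{\hat x}^kv^i=\mathrm{const}+t^{i,k}+O(t^2)$. So a function of finitely many jet variables that vanishes on $u(t)$ has zero Taylor series, and is zero. Rescaling $t$ by $\ve$ loses no information, so $\ev$ is injective.

Since $\nabla_W\xi=W\cdot\nabla_e\xi$, the $r$-jet of a Legendre field at $a^0$ is determined linearly by the vectors $\nabla_e^k\xi(a^0)$, $k\le r$. Hence $\Xi_{i,k}$ vanishes to order $k$ at $a^0$, and
\begin{equation}\label{taylor}
\xi=\sum_{i,k}\ell_\xi^{i,k}\,\Xi_{i,k}
\end{equation}
as Taylor series. For the fields $\Xi_{i,k}$ the two formulae are (F1). They extend to all Legendre fields by \eqref{taylor}.
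\end{proof}

\begin{pro}\label{miura}
Part (1) of the Main Theorem holds.
\end{pro}
\begin{proof}
Express $\Omega_{\xi,\xi'}$, for arbitrary Legendre fields, through $\hat w$ and its $\hat x$-derivatives. For $k>0$, its coefficient of $\ve^k$ over a given point is bilinear in finite jets of $\xi$ and $\xi'$ at that point. By \eqref{taylor}, these jets are also jets of finite combinations of fields of the Principal Hierarchy of $\hat M$. So (F3) implies that every $\Omega_{\xi,\xi'}$ lies in the ring $\mathcal A$ of differential polynomials in $\hat w$.

The derivative $\p_\xi\hat w$ is the $\hat x$-derivative of such a two-point function, so each $\ve\p_\xi$ preserves $\mathcal A$. By \eqref{local}, $\mathcal A$ contains the $\al_j$, and it contains the normal coordinates of $M$. The leading terms of either set are coordinates on $M$, and $u^i_x/u^i_{\hat x}$ is a nowhere vanishing function of $u$. By induction on the order in $\ve$, $\mathcal A$ is the ring of differential polynomials with respect to $x$ in either set.
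\end{proof}

\section{Lax equations for the topological deformation}\label{s4}

We now prove parts (2) and (3) of the Main Theorem. We begin by specifying the operators that occur in \eqref{lax}.

A \emph{symbol} is a series $\sigma=\sum_{k\ge0}\ve^k\sigma_k$ whose coefficients are elements of $\J$ depending holomorphically on $p$ in some open set. Symbols are multiplied by the rule
\begin{equation}\label{star}
\sigma\circ\sigma'=\sum_{r\ge0}\frac1{r!}\,(p\p_p)^r\sigma\cdot(\ve\p_x)^r\sigma'.
\end{equation}
This is the product of difference operators when $\sum b_k\Lambda^k$ is identified with $\sum b_kp^k$. A symbol is invertible where its leading term is nonzero. In particular $L=\la(p)+O(\ve)$ is a symbol away from the points $a_j$.

Near a given $p$ we define
\[f(L)=\frac1{2\pi\ii}\oint f(\mu)\,(\mu-L)^{-1}\dd\mu,\]
where $\mu$ runs over a small circle around $\la(p)$. For a cycle $(\gamma,f)$, the symbol $f(L)$ is single-valued along $\gamma$, so $f(L)_\gamma$ is defined by \eqref{cauchy}. The same applies to $\tilde L$. Equations \eqref{lax} are understood with the product \eqref{star}, on each component of $\C\setminus\gamma$.

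The map $\ev$ sends symbols to symbols with coefficients in $\mathcal S$, and replaces $\ve\p_x$ in \eqref{star} by $D_{[0]}$. It commutes with the constructions above. By Lemma \ref{eval} it suffices to prove \eqref{lax} and \eqref{dens} after applying $\ev$. In the rest of this section we omit $\ev$, and $\la,a_j,p_i$ refer to the point $a^0$.

Put $S_q=\exp D_{[q]}$, so that $\Lambda$ and $T_j$ act on $\mathcal S$ as $S_0$ and $S_{a_j}$. Note that $p^m\circ\sigma=p^mS_0^m\sigma$. Also $\sigma\circ(g\sigma')=g\,(\sigma\circ\sigma')$ when $g$ depends only on $p$. We use two further known results.

\begin{enumerate}[(F1)]\setcounter{enumi}{3}
\item \cite{Ey,DOSS,DNOPS} For the theory with $R$-matrix \eqref{R} and $2g-2+n>0$, the forms
\[\omega_{g,n}=\sum\langle\tau_{i_1,k_1}\cdots\tau_{i_n,k_n}\rangle_g\,\dd\chi^{i_1}_{k_1}(q_1)\cdots\dd\chi^{i_n}_{k_n}(q_n)\]
are the differentials of the topological recursion on $\mathbb P^1$. The data are the function $X$, the kernel $\dd q_1\dd q_2/(q_1-q_2)^2$, and suitable formal germs $y$ at the $p_i$ with $\dd y(p_i)\ne0$.
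\item \cite[Theorem 1.1]{ABDKS} If $\dd X$ is meromorphic on $\mathbb P^1$ with simple zeros, then for any such $y$ these differentials are KP integrable. That is, the exponential of the generating series of their Taylor coefficients at any regular point is a KP tau function.
\end{enumerate}

For $p,q\notin\{p_1,\dots,p_N\}$ define
\[\psi(p)=\frac{S_pZ}{Z},\qquad\al(q)=q\,\frac{Z\cdot S_0S_qZ}{S_0Z\cdot S_qZ}.\]
The coefficients of these series are rational in $p$ and $q$, with poles only at the $p_i$ and, for $\al$, at $\infty$. We have $\psi=1+O(\ve)$, so $\psi$ is an invertible symbol, and $\al(q)=q+O(\ve)$. Lemma \ref{eval} and \eqref{local} give $\al(a_j)=\al_j$.

\begin{lem}\label{fay}
We have
\begin{equation}\label{three}
(p-q)\,S_q\psi=(p-\al(q))\circ\psi.
\end{equation}
\end{lem}
\begin{proof}
Let $\ell_k\in V^*$ extract the coefficient of $p^{-k}$ at $\infty$. Apply (F4) and (F5) at $p=\infty$ with the coordinate $1/p$. They say that $Z(\sum_kr_k\ell_k)$ is a KP tau function of the times $r_k/k$. The Miwa shift $r_k\mapsto r_k+q^{-k}$ adds $[q]$ to the argument of $Z$. So the Fay identity \cite{Mi} for this tau function is
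\[(q_2-q_3)\,S_{q_1}Z\cdot S_{q_2}S_{q_3}Z+(q_3-q_1)\,S_{q_2}Z\cdot S_{q_3}S_{q_1}Z+(q_1-q_2)\,S_{q_3}Z\cdot S_{q_1}S_{q_2}Z=0,\]
with $s$ in the span of the $\ell_k$ and the $q_i$ near $\infty$.

Each coefficient in $\ve$ is rational in the $q_i$ and involves only a finite-dimensional subspace of $V$. The $\ell_k$ span the dual of that subspace. Hence the identity holds for all $s$ and all $q_i\notin\{p_1,\dots,p_N\}$. Take $(q_1,q_2,q_3)=(p,0,q)$ and divide by $S_0Z\cdot S_qZ$. The result is $(p-q)S_q\psi=pS_0\psi-\al(q)\psi$, which is \eqref{three}.
\end{proof}

Put $k_\pm(p)=\prod(p-a_j)^{|n_j|}$ and $S_\pm=\prod S_{a_j}^{|n_j|}$, where the products run over the $j\ge1$ with $\pm n_j>0$. Let
\[\tilde S=S_0^{-d_-}S_-,\qquad\tilde\psi=p^{-d_-}k_-(p)\,\tilde S\psi.\]

\begin{lem}\label{spec}
We have $B\circ\psi=\tilde\psi$ and $A\circ\psi=\la\tilde\psi$. Moreover $\tilde L=\tilde SL$ and $f(L)\circ\psi=f(\la)\psi$.
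\end{lem}
\begin{proof}
Iterating \eqref{three} with $q=a_{j_1},a_{j_2},\dots$ gives $K_\pm\circ\psi=k_\pm S_\pm\psi$. This proves the formula for $B$. Lemma \ref{abel} says that $S_0^{n_0}S_+=S_-$, that is, $S_0^mS_+=\tilde S$. Since $\la=p^{n_0}k_+/k_-$, we obtain
\[A\circ\psi=p^mk_+\tilde S\psi=\la\tilde\psi.\]
Hence $L\circ\psi=\la\psi$ and $\tilde L\circ\tilde\psi=\la\tilde\psi$. Applying $\tilde S$ to the first equation gives $(\tilde SL)\circ\tilde\psi=\la\tilde\psi$, so $\tilde L=\tilde SL$. Finally $(\mu-L)^{-1}\circ\psi=\psi/(\mu-\la)$, and integration over $\mu$ gives the last assertion.
\end{proof}

\begin{lem}\label{sato}
Let $\ell=[\gamma,f]$, and let $f_\gamma(p)$ be the transform \eqref{cauchy} of $f(\la(q))$. Then
\begin{equation}\label{evol}
(D_\ell+f_\gamma)\psi=f(L)_\gamma\circ\psi.
\end{equation}
\end{lem}
\begin{proof}
Let $D'_q$ be the derivative along the functional $\chi\mapsto\chi'(q)$, so that $\p_qS_q=D'_qS_q$. Differentiate \eqref{three} with respect to $q$ and apply $S_q^{-1}$. Also apply $S_q^{-1}$ to \eqref{three} itself. The two results are
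\[(p-q)\Bigl(D'_q+\frac1{q-p}\Bigr)\psi=-(S_q^{-1}\al'(q))\,S_q^{-1}\psi,\qquad(p-q)\psi=(p-S_q^{-1}\al(q))\circ S_q^{-1}\psi.\]
Eliminating $S_q^{-1}\psi$, we find
\begin{equation}\label{green}
\Bigl(D'_q+\frac1{q-p}\Bigr)\psi=G(q)\circ\psi,\qquad G(q)=-(S_q^{-1}\al'(q))\,\bigl(p-S_q^{-1}\al(q)\bigr)^{-1}.
\end{equation}

The inverse in $G$ is computed order by order in $\ve$ from the leading term $(p-q)^{-1}$. The only operations in $p$ that this uses are $p\p_p$ and division by $p-q$. Both preserve the span of the functions $(q-p)^{-k-1}$, $k\ge0$. Therefore
\[G(q)=\sum_{k\geq0}g_k(q)(q-p)^{-k-1},\]
where the $g_k$ are independent of $p$ and holomorphic along $\gamma$, and the sum is finite in each order of $\ve$.

Multiply \eqref{green} by $f(\la(q))\,\dd q/2\pi\ii$ and integrate over $\gamma$. After integration by parts we get
\[(D_\ell+f_\gamma)\psi=\sigma_\gamma\circ\psi,\qquad\sigma(q)=\sum_{k\ge0}\frac1{k!}\,\p_q^k\bigl(f(\la(q))g_k(q)\bigr).\]
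Now let $p$ cross $\gamma$ at a simple point. The function $\psi$ is holomorphic there, and a Cauchy transform jumps by its density. So $f(\la)\psi=\sigma\circ\psi$. Lemma \ref{spec} and the invertibility of $\psi$ give $\sigma=f(L)$ along $\gamma$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is Proposition \ref{miura}.

For part (2), apply $\tilde S$ to \eqref{evol} and use $\tilde L=\tilde SL$. This gives $(D_\ell+f_\gamma)\tilde\psi=f(\tilde L)_\gamma\circ\tilde\psi$. Next apply $D_\ell+f_\gamma$ to the equations $B\circ\psi=\tilde\psi$ and $A\circ\psi=\la\tilde\psi$. For $C=A,B$ we obtain
\[(D_\ell C)\circ\psi+C\circ f(L)_\gamma\circ\psi=f(\tilde L)_\gamma\circ C\circ\psi.\]
Cancelling $\psi$ proves the first equation of \eqref{lax}, and the second follows from $L=B^{-1}A$.

At $p=0$ the product \eqref{star} is the ordinary product, and $\psi(0)=S_0Z/Z$. So \eqref{evol} at $p=0$ reads
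\[\theta_{\gamma,f}(a^0)+(S_0-1)D_\ell\log Z=f(L)_\gamma(0).\]
By Lemma \ref{eval} and \eqref{local}, this is \eqref{dens}.

For part (3), note that expanding symbols at $p=\infty$ or at $p=0$ turns \eqref{star} into the product of series in $\Lambda^{-1}$ or in $\Lambda$. Let $\gamma$ be a large counterclockwise circle and $f=\la^{k/n_\infty}$. For $p$ inside $\gamma$ we have $f(L)_\gamma=(L^{k/n_\infty})_+$, so \eqref{lax} is \eqref{pos}. Let $\gamma$ be a small clockwise circle around $0$ and $f=\la^{-k/n_0}$. For $p$ outside $\gamma$ we have $f(L)_\gamma=(L^{-k/n_0})_-$, so \eqref{lax} is \eqref{neg}.

In Case I, the field of the first cycle is annihilated by a power of $\nabla_e$. It is therefore a finite combination of the $\xi_{\mu,l}$. For the second cycle, \eqref{chain} gives $\xi_{0,-k}=\nabla_e^ke=(-1)^{k-1}(k-1)!\,\xi_{\gamma,f}$. The last assertion of (3) is Proposition \ref{span}.
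\end{proof}

\section{The logarithmic flows of the extended Ablowitz-Ladik hierarchy}\label{s5}

In this section we take Case I with $(n_0,n_1,n_2)=(1,1,-1)$. In the coordinates $v^1=a_2-a_1$, $v^2=\log a_2$, the function $\la$ is the superpotential of $M_{\rm AL}$ \cite{BCR,LWZ}. Here $\p_2=\p/\p t^{1,0}$, and $\p_1=\p_2-\p_x$ by Lemma \ref{abel}, so no flow has to be adjoined.

By \eqref{AB}, $L$ is the AL operator with $P=\al_1$ and $Q=\Lambda^{-1}\al_2$. Since $T_1=T_2\Lambda^{-1}$, formula \eqref{alpha} gives the second equation of \eqref{PQ}. The first is \eqref{dens} for the flow $t_1=t^{2,0}$. This recovers the Main Theorem of \cite{LWZ}, and the next statement solves the problem posed in \cite[Sect.\,6]{LWZ}.

Let $\gamma_+$ be a simple counterclockwise loop enclosing $a_1,a_2$ but not $0$. Let $\gamma_-$ be one enclosing $0,a_2$ but not $a_1$. On $\gamma_\pm$ we use the branches $\log^\pm\la$ of \cite[Sect.\,2]{LWZ}.

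\begin{cor}
Put $f_k(\la)=\frac{\la^k}{k!}\bigl(\log\la-\sum_{l=1}^k\frac1l\bigr)$. The logarithmic flows of the extended AL hierarchy are
\[\ve\frac{\p L}{\p t^{0,k}}=\bigl[f_k(L)_{\gamma_+},L\bigr],\qquad\ve\frac{\p L}{\p t^{1,k}}=\bigl[f_k(L)_{\gamma_+}+f_k(L)_{\gamma_-},L\bigr],\qquad k\ge0.\]
\end{cor}
\begin{proof}
The times $t^{0,k}$ and $t^{1,k}$ belong to the gradients of the functions $\theta_{0,k}$ and $\theta_{1,k}$ of \cite{LWZ}. For $k\ge1$, \cite[Proposition 2.1]{LWZ} states that $\theta_{0,k}=\theta_{\gamma_+,f_k}$ and $\theta_{1,k}=\theta_{\gamma_+,f_k}+\theta_{\gamma_-,f_k}$. For $k=0$ the same holds up to constants, because $\theta_{\gamma_+,f_0}=\log(a_2/a_1)$ and $\theta_{\gamma_-,f_0}=\log(-a_1)$. Now apply \eqref{lax}. By \cite[Theorem 5.1]{LWZ}, the resulting flows are those of the extended AL hierarchy.
\end{proof}

\begin{rem}
For any exponents and $j\ne k$, equation \eqref{three} implies $(\Lambda-T_j\al_k)(\Lambda-\al_j)=(\Lambda-T_k\al_j)(\Lambda-\al_k)$. Comparing coefficients, we get
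\[T_j\al_k=\al_k\,\frac{\Lambda(\al_k-\al_j)}{\al_k-\al_j}.\]
For the AL hierarchy this gives the B\"acklund transformation of \cite[Theorem 3.1]{LWZ}.
\end{rem}

\section{Gromov-Witten invariants of toric trees}\label{s6}

To prove Theorem \ref{GW} we take Case II with $n_1,\dots,n_N=\pm1$, and put $\nu_j=n_0+\dots+n_j$. We first treat smooth $Y$.

The trapezoid is then cut into a row of $N=d_++d_-$ triangles. We set $n_j=\pm1$ if the $j$-th triangle has an edge on the side of length $d_\pm$. Let $o_1,\dots,o_N$ be the toric fixed points, and let $C_j$ be the invariant curve joining $o_j$ and $o_{j+1}$. The fixed locus is compact exactly when the weights along the non-compact invariant curves are nonzero. So, after rescaling the equivariant parameter, the tangent weights at $o_j$ are
\[(-\nu_{j-1},\,-n_j,\,\nu_j),\qquad n_0n_\infty\ne0,\]
and the weight along $C_j$ at $o_j$ is $\nu_j$. Equivariant invariants are rational functions of $n_0$. By compactness of the fixed locus they are regular wherever $n_0n_\infty\ne0$.

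Let $\Phi_0=1$. For $j\ge1$ let $\Phi_j$ be the equivariant divisor class with
\[\Phi_j\cdot C_i=n_j(\delta_{i,j-1}-\delta_{ij}),\qquad\Phi_j|_{o_i}=\begin{cases}0,&i<j,\\-n_j\nu_{j-1},&i=j,\\1,&i>j.\end{cases}\]
Then $\sum_{j=0}^Nn_j\Phi_j=0$. Let $\q_j$ be the Novikov variable of $C_j$. We quote three results, in which $n_0$ is generic.

\begin{enumerate}[(F1)]\setcounter{enumi}{5}
\item \cite{IK,MOOP} The nonzero genus zero invariants of positive degree of a smooth $Y$ are $-n_jn_k/d^3$, in the classes $d(C_j+\dots+C_{k-1})$ with $j<k$ and $d\ge1$.
\item \cite{Gi,Zo} The ancestor correlators of a smooth $Y$ are given by Givental's formula. Its $R$-matrix is a power series in $\q$ which at $\q=0$ is diagonal, with entries
\begin{equation}\label{bern}
\exp\Bigl(-\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}\sum_{w}(z/w)^{2k-1}\Bigr).
\end{equation}
Here $B_{2k}$ are the Bernoulli numbers and $w$ runs over the tangent weights at $o_j$.
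\item \cite[Theorems 7.1 and 7.2]{FLZ} For an orbifold $Y$, the equivariant quantum cohomology with the sign of its pairing reversed is isomorphic to the Frobenius structure of the framed mirror curve, and the two $R$-matrices coincide. The mirror map does not depend on the framing. For our polygon the mirror curve is the graph of $\prod_{j\ge1}(p-a_j)^{n_j}$, so the structure is $M$ with the matrix \eqref{R}.
\end{enumerate}

We use (F8) only for orbifolds. For smooth $Y$ we carry out the comparison directly, by the method of \cite{FLZ}; its genus zero part is the mirror theorem of \cite{BCRR}.

\begin{pro}\label{mirror}
Let $Y$ be smooth and $n_0n_\infty\ne0$. Identify $\Phi_j$ with $\phi_j$ and $\q_j$ with $a_j/a_{j+1}$. Then the Poincar\'e pairing of $Y$ is $-\eta$, and the genus $g$ ancestor correlators of $Y$ are $(-1)^{g-1}$ times the correlators of Sect.\,\ref{s3}.
\end{pro}
\begin{proof}
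Assume first that $n_0$ is generic. The ratio $p_i/a_i$ is holomorphic at $\q=0$, with value $\nu_{i-1}/\nu_i$. So at $\q=0$ the eigenvalue $p_i/(p_i-a_j)$ of multiplication by $\phi_j$ is $\Phi_j|_{o_i}$. Also $h_i^2$ becomes $-1/(\nu_{i-1}n_i\nu_i)$, which is minus the inverse Euler class at $o_i$. Since $\eta(\phi_j,\phi_k)$ is constant, localization shows that the Poincar\'e pairing is $-\eta$. By \eqref{gram},
\[\phi_l\bigl(\log(a_i/a_{i+1})\bigr)=\eta(\phi_l,\phi_i-\phi_{i+1})=\Phi_l\cdot C_i,\]
so the flat structures agree.

Let $1\le j<k$ and $\q_{jk}=a_j/a_k$. The eigenvalues of $\phi_j$ and $\phi_k$ give
\[\phi_j\cdot\phi_k=\phi_k+\frac{\q_{jk}}{1-\q_{jk}}(\phi_k-\phi_j).\]
On $Y$ we have $\Phi_j\cup\Phi_k=\Phi_k$. Among the classes in (F6), only the multiples of $C_j+\dots+C_{k-1}$ meet both $\Phi_j$ and $\Phi_k$. They contribute $n_l(\delta_{lk}-\delta_{lj})\q_{jk}/(1-\q_{jk})$ to the three-point function with $\Phi_l$. By \eqref{gram}, $n_l(\delta_{lk}-\delta_{lj})$ is the Poincar\'e pairing of $\Phi_k-\Phi_j$ with $\Phi_l$. So the quantum product of $\Phi_j$ and $\Phi_k$ obeys the same formula. The squares are determined by $\sum n_j\phi_j=0$ and $\sum n_j\Phi_j=0$. Hence the products agree.

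The two $R$-matrices solve the same differential equations, so they differ by a diagonal factor that depends only on $z$. To compute \eqref{R} at $\q=0$, use the coordinate $r=p/a_j$ near $p_j$. In this coordinate $X-u^j$ and $\chi^i=h_i/(1-p/p_i)$ are holomorphic in $\q$. For $i\ne j$ the function $\chi^i$ becomes constant at $\q=0$, so $R^i_j=0$ there. Furthermore $X$ becomes $\nu_{j-1}\log r+n_j\log(1-r)$ plus a constant, and $\chi^j\dd X$ becomes a constant multiple of $\dd r/(r(1-r))$. So $R^j_j$ is the normalized asymptotic series of
\[\int_0^1r^{\nu_{j-1}/z-1}(1-r)^{n_j/z-1}\dd r=\frac{\Gamma(\nu_{j-1}/z)\,\Gamma(n_j/z)}{\Gamma(\nu_j/z)}.\]
Stirling's formula gives \eqref{bern}, first for positive parameters and then in general, because the coefficients are rational functions of them. Thus the $R$-matrices agree. Reversing the sign of the metric multiplies genus $g$ correlators by $(-1)^{g-1}$. This proves the proposition for generic $n_0$.

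Now consider a correlator of Sect.\,\ref{s3} in the basis $\phi_j$. It is invariant under permutations of the $p_i$, changes of sign of the $c_i$, and a common rescaling of the $a_j$. So it is a rational function of $n_0$ and $\q$, regular on $M$ whenever $n_0n_\infty\ne0$. Since $M$ is dense for each such $n_0$, its denominator does not vanish identically at that value of $n_0$. Clear this denominator in the identity just proved. We obtain an identity of power series in $\q$ whose coefficients are rational in $n_0$ and regular where $n_0n_\infty\ne0$. It therefore specializes to every such $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GW}]
We first extend Proposition \ref{mirror} to orbifolds, with the mirror map in place of $\q_j=a_j/a_{j+1}$. For generic $n_0$ this is (F8). The last paragraph of the preceding proof applies once we know that the classes $\Phi_j$ corresponding to $\phi_j$ are rational in $n_0$ and regular where $n_0n_\infty\neq0$.

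By \eqref{gram}, the action of $\phi_j$ on the ratios $a_k/a_l$ is independent of $n_0$, and so is the mirror map. Hence $\Phi_j=\Phi'_j+b_j(n_0)\cdot1$, where $\Phi_j'$ is a fixed equivariant lift of a class in $H^2_{\rm CR}(Y)$. If $d_+\ne d_-$, then $\eta(e,e)\ne0$, and $b_j$ is determined by the value of $\eta(\phi_j,e)$. If $d_+=d_-$, then $\eta(e,e)=0$, and the value of $\eta(\phi_j,\phi_j)$ gives a linear equation for $b_j$ with coefficient $2/n_\infty$. In both cases $b_j$ is rational and regular, as required.

The ancestor correlators are thus convergent power series, and so are the coefficients of the $S$-operator. Give the Novikov variables and the twisted sector parameters small generic values, corresponding to a point $a^0\in M$. Normalize the total descendant potential at this point by
\[\log\mathcal D=\sum_{g\ge0}\ve^{2g-2}(-1)^{g-1}F^Y_g,\]
so that the string coupling constant is $\ii\ve$. Then $e^{\mathcal F}$ is the ancestor potential of $Y$, and $\mathcal D$ is obtained from it by the action of the $S$-operator \cite{Gi}. This action changes only the calibration of the Principal Hierarchy, and preserves the functions $F_g$ \cite{BPS}. So $\mathcal D$ is a tau function of the topological deformation, up to the constants in $\Omega^{[0]}$. Adjusting these multiplies $\mathcal D$ by the exponential of a quadratic polynomial.

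Finally, the $a_j$ are distinct and all $|n_j|=1$ for $j\geq1$. So the coefficients of $A$ and $B$ are related to the $\al_j$ by a Miura-type transformation, and the Main Theorem applies with $m=n_0-d_-$.
\end{proof}

For smooth $Y$, the operator $T_j$ shifts the primary variables by $\ve\Phi_j$, and
\[\al_j=a_j^0\exp\bigl((\Lambda-1)(T_j-1)\log\mathcal D\bigr).\]
The RR2T times are the directions $[\gamma,f]$ in the space of ancestor variables. They are infinite linear combinations of those variables.

For the target of Brini's conjecture, which was also treated in \cite{XYZ}, these directions have a simple form in the descendant variables. Take $(n_0,n_1,n_2)=(1,-1,1)$. Then $Y$ is the resolved conifold with trivial action on the base and fibre weights $\pm1$. We have $\Phi_2=H$ and $\Phi_1=1+H$, where $H$ is the class of a point of $\mathbb P^1$. Let $x$ be the variable of the class $1$, let $t^{H,l}$ be that of $H\psi^l$, and put $T=\exp(\ve\p/\p t^{H,0})$.

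\begin{cor}
Substitute $t^{H,l}+\sum_{k\ge1}k^{l+1}\bigl(t_k+(-1)^l\bar t_k\bigr)$ for $t^{H,l}$ in $\mathcal D$, and keep the other descendant variables arbitrary. Then
\[P=-\exp\bigl((\Lambda-1)(T-1)\log\mathcal D\bigr),\qquad Q=-\q\exp\bigl((1-\Lambda^{-1})(\Lambda T-1)\log\mathcal D\bigr)\]
satisfy the AL hierarchy \eqref{pos}, \eqref{neg}.
\end{cor}
\begin{proof}
The substitution is well defined in each genus and degree, since $\overline{\mathcal M}_{g,n}(\mathbb P^1,d)$ is finite-dimensional. Choose $a^0=(-\q,-1)$, so that $P=\al_2$ and $Q=\Lambda^{-1}\al_1$.

The fields of $t_k$ and $\bar t_k$ are the gradients of the functions $\theta_{\gamma,f}=\pm(-a_2)^{\pm k}\bigl(1+O(a_1/a_2)\bigr)$. They satisfy $\nabla_W\xi=\pm k\,W\cdot\xi$ and have the form
\[(-a_2)^{\pm k}\sum_{d\ge0}(a_1/a_2)^d\,v_d,\]
with flat fields $v_d$ and $v_0=kH$. Such a solution is determined by $v_0$, because the cup product with $H$ is nilpotent. If $\xi_{H,l}$ is the field of $t^{H,l}$, then $\sum_l(\pm k)^l\xi_{H,l}$ is a solution of the same form with $v_0=H$. Hence $\xi=k\sum_l(\pm k)^l\xi_{H,l}$. So the passage from descendant to ancestor variables sends $k\sum_l(\pm k)^l\p/\p t^{H,l}$ to the direction $\ell_\xi$ of Lemma \ref{eval}, and the Main Theorem applies.
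\end{proof}

\section{Conclusion}\label{s7}

For the generalized Frobenius manifolds and the dual-type manifolds defined by \eqref{lambda}, the topological deformation of the Principal Hierarchy is a Lax hierarchy. Its Lax operator factorizes into first-order operators given by second differences of $\log\tau$, and each of its flows comes from Cauchy transforms of functions of that operator. This describes the Dubrovin-Zhang hierarchies of toric trees and local orbifold lines for every Calabi-Yau action with compact fixed locus.

Two restrictions remain. The curve must be rational: in positive genus the topological recursion is not KP integrable \cite{ABDKS}, so Lemma \ref{fay} has no direct analogue. Theorem \ref{GW} also requires the Calabi-Yau condition on the weights, which is what makes \eqref{bern} the expansion of a Beta integral. We do not treat other actions, such as the diagonal action on the resolved conifold.

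\end{document}
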